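\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ta}{\tilde{a}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\td}{\tilde{d}}
\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\qhyp}[5]{{}_{#1}\phi_{#2}\left(\begin{matrix}#3\\ #4\end{matrix}\,;q,#5\right)}

\title[The expansion formula for the Askey-Wilson function]
{An elementary proof of the expansion formula for the Askey-Wilson function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stokman's expansion formula writes the Askey-Wilson function, a
very-well-poised ${}_8\phi_7$ series, as a bilinear sum of Askey-Wilson
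polynomials. A short proof is given which takes only Watson's terminating
transformation and the $q$-Gauss sum for granted. Its main step is the
iteration of a first order $q$-difference equation in one of the
Askey-Wilson parameters. No integrals or orthogonality relations are used,
and the meromorphic continuation of the Askey-Wilson function is obtained
along the way.
\end{abstract}
\maketitle

\section{Introduction}

The Askey-Wilson second order $q$-difference operator has non-polynomial
eigenfunctions given by very-well-poised ${}_8\phi_7$ series, see Ismail and
Rahman \cite{IR} and Suslov \cite{Su}. One of them, the Askey-Wilson
function, is the kernel of the transform of Koelink and Stokman \cite{KS}.
Cherednik \cite{C}, working with Macdonald polynomials, constructed
eigenfunctions in a different way, as bilinear sums of polynomials weighted
by a Gaussian. Stokman's expansion formula \cite[Theorem 4.2]{St} says that
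the two constructions agree at the Askey-Wilson level. For its role in the
theory of double affine Hecke algebras see \cite{St2} and \cite{KoM}, and for
a recent application to positivity see \cite{Ag}.

The proof in \cite{St} determines the expansion coefficients by integration.
The ${}_8\phi_7$ is split into two non-terminating ${}_4\phi_3$'s by Bailey's
formula. Each is integrated against an Askey-Wilson polynomial, using Sears'
transformation and the Askey-Wilson integral. The two results are recombined
by a three-term transformation for ${}_3\phi_2$'s, and a further double sum
is reduced to a ${}_4\phi_3$. The formula then follows from the orthogonality
and completeness of the Askey-Wilson polynomials, together with a known
estimate for their growth.

The aim of this note is to give a simpler proof of the full formula. We use
that the ${}_8\phi_7$ is a generating function for the Askey-Wilson
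polynomials with fourth parameter zero. A two-term contiguous relation lets us
move this parameter away from zero, at the cost of a Gaussian. When the terms
are collected, the second Askey-Wilson polynomial appears as its defining
${}_4\phi_3$ series, with no further summation or transformation. The same
contiguous relation gives the estimate needed for convergence.

The three auxiliary identities are known in substance, and all are proved
below. The contiguous relation (Lemma \ref{contiguous}) is the Christoffel
relation for the Askey-Wilson polynomials; for relations of this kind see
Kalnins and Miller \cite{KM} and \cite[Appendix A]{KJ}. The generating
function (Lemma \ref{generating}) is a limit case of a formula of Groenevelt
\cite[Theorem 2.1]{G}, recorded by Cohl and Groenevelt in
\cite[Section 3]{CG}; we derive it by the usual argument for Bailey's lemma
\cite{B}. Proposition \ref{key} is the transpose of a connection formula of
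Askey and Wilson \cite[Section 6]{AW}, and a limit case of
\cite[Theorem 6.1]{CG}. That connection formula is used in
\cite[Remark 4.5]{St} for a polynomial specialization of the expansion
formula. What is offered here is the observation that these identities
compose to the expansion formula itself, together with a proof of
Proposition \ref{key} by Euler's method of iterating a functional equation.

The note is organized as follows. Section 2 contains the contiguous relation
and the growth estimate. In Section 3 the Askey-Wilson function is defined and
written as a generating function. In Section 4 we state
Proposition \ref{key} and deduce the expansion formula. The proposition is
proved in Appendix A.

\medskip
{\it Notations and conventions:}
We take $0<q<1$, $\mathbb{Z}_+=\{0,1,2,\ldots\}$ and
$\Cx=\mathbb{C}\setminus\{0\}$. Basic hypergeometric series are written as
in \cite{GR}, but the base is dropped from $q$-shifted factorials:
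$(x_1,\ldots,x_r)_k=\prod_{i=1}^r\prod_{l=0}^{k-1}(1-x_iq^l)$ for
$k\in\mathbb{Z}_+\cup\{\infty\}$. In particular
\[
{}_8W_7(v;b_1,\ldots,b_5;q,z)=\sum_{j=0}^\infty\frac{1-vq^{2j}}{1-v}\,
\frac{(v,b_1,\ldots,b_5)_j}{(q,qv/b_1,\ldots,qv/b_5)_j}\,z^j.
\]
The two results quoted without proof are the $q$-Gauss sum
\cite[(1.5.1)]{GR},
\begin{equation}\label{gauss}
\qhyp{2}{1}{u,v}{w}{\frac{w}{uv}}=\frac{(w/u,w/v)_\infty}{(w,w/uv)_\infty},
\qquad |w/uv|<1,
\end{equation}
and Watson's transformation \cite[(2.5.1)]{GR}: for $m\in\mathbb{Z}_+$,
\begin{equation}\label{watson}
\begin{split}
{}_8W_7\bigl(v;b_1,b_2,b_3,b_4,&\,q^{-m};q,q^{m+2}v^2/b_1b_2b_3b_4\bigr)\\
&=\frac{(qv,qv/b_1b_4)_m}{(qv/b_1,qv/b_4)_m}\,
\qhyp{4}{3}{q^{-m},b_4,b_1,qv/b_2b_3}{qv/b_2,qv/b_3,q^{-m}b_1b_4/v}{q}.
\end{split}
\end{equation}

\section{The Askey-Wilson polynomials}

For $m\in\mathbb{Z}_+$ we use two normalizations of the Askey-Wilson
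polynomial \cite{AW},
\begin{equation}\label{defp}
\begin{split}
E_m(z;a,b,c,d)&=\qhyp{4}{3}{q^{-m},q^{m-1}abcd,az,a/z}{ab,ac,ad}{q},\\
p_m(z;a,b,c,d)&=a^{-m}(ab,ac,ad)_m\,E_m(z;a,b,c,d).
\end{split}
\end{equation}
With $v=abcz/q$ and $(b_1,b_2,b_3,b_4)=(az,bz,cz,q^{m-1}abcd)$,
formula \eqref{watson} reads
\begin{equation}\label{pW}
\begin{split}
p_m(z;a,b,c,d)&=z^m\frac{(ab,ac,bc,d/z)_m}{(abcz)_m}\\
&\qquad\times{}_8W_7\bigl(abcz/q;az,bz,cz,q^{m-1}abcd,q^{-m};q,q/dz\bigr).
\end{split}
\end{equation}
By \eqref{defp}, $p_m$ is a symmetric polynomial in $b,c,d$, and by
\eqref{pW} it is symmetric in $a,b,c$. So it is a symmetric polynomial in all
four parameters. Let $d\to0$ in \eqref{pW}. Since
$(q^{-m})_j(q/dz)^j/(q^{1-m}z/d)_j$ tends to $z^{-2j}(q)_m/(q)_{m-j}$, we get
\begin{equation}\label{pzero}
\frac{p_m(z;a,b,c,0)}{(q,ab,ac,bc)_m}=\sum_{j=0}^m
\frac{1-vq^{2j}}{1-v}\,\frac{(v,az,bz,cz)_j}{(q,ab,ac,bc)_j}\,
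\frac{z^{m-2j}}{(q)_{m-j}(qv)_{m+j}},
\end{equation}
where still $v=abcz/q$.

\begin{lem}\label{contiguous}
Write $p_m(d)=p_m(z;a,b,c,d)$. Then
\begin{equation}\label{cont}
\begin{split}
(1-adq^m)(1-bdq^m)&(1-cdq^m)\,p_m(d)-d\,p_{m+1}(d)\\
&=(1-abcdq^{2m})(1-dz)(1-d/z)\,p_m(qd).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We may take the parameters generic. Put $\rho_m(d)=E_m(z;d,a,b,c)$, so that
$p_m(d)=d^{-m}(ad,bd,cd)_m\,\rho_m(d)$ by symmetry. For $j\geq1$ we have
\begin{multline*}
(q^{-m},q^{m-1}abcd)_j-(q^{-m-1},q^{m}abcd)_j\\
=q^{-m-1}(1-q^j)(1-abcdq^{2m})\,(q^{-m},q^mabcd)_{j-1}.
\end{multline*}
Subtracting the two ${}_4\phi_3$'s term by term and replacing $j$ by $j+1$
thus gives
\[
\rho_m(d)-\rho_{m+1}(d)=q^{-m}\,
\frac{(1-abcdq^{2m})(1-dz)(1-d/z)}{(1-ad)(1-bd)(1-cd)}\,\rho_m(qd).
\]
Now multiply by $d^{-m}(ad,bd,cd)_{m+1}$.
\end{proof}

\begin{cor}\label{bound}
If $|a|,|b|,|c|,|d|,|z|,|z|^{-1}\leq R$, then $|p_m(z;a,b,c,d)|\leq M^m$ for
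all $m\in\mathbb{Z}_+$, where $M=2(1+R^2)^4$.
\end{cor}

\begin{proof}
Note that $R\geq1$. Let $N_m$ be the maximum of $|p_m(d)|$ on the disc
$|d|\leq R$. It is attained on the circle $|d|=R$, so \eqref{cont} gives
$N_{m+1}\leq MN_m$. Finally, $N_0=1$.
\end{proof}

\section{The Askey-Wilson function}

In this section and the next, the Askey-Wilson function has parameters
$a,b,c,d\in\Cx$ subject to
\begin{equation}\label{generic}
ab,\ ac,\ bc,\ qa/d,\ qb/d,\ qc/d\ \notin\ q^{-\mathbb{Z}_+}.
\end{equation}
Let $\ta$ be either square root of $abcd/q$, and let $\tb=ab/\ta$,
$\tc=ac/\ta$ and $\td=ad/\ta$ be the other dual parameters. We abbreviate
$\delta=q/\td$ and $A=abc/d$. Then
\begin{equation}\label{dictionary}
\begin{aligned}
(\ta\tb,\ \ta\tc,\ \tb\tc)&=(ab,\ ac,\ qa/d),&\qquad \ta\tb\tc&=a^2\delta,\\
(\ta\delta,\ \tb\delta,\ \tc\delta)&=(bc,\ qb/d,\ qc/d),&\qquad
\ta\tb\tc\,\delta&=qA.
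\end{aligned}
\end{equation}

In the normalization of \cite{St}, the {\it Askey-Wilson function} is
\[
\phi_\gamma(x)=
\frac{\phi_\gamma^{an}(x)}{(qx/d,q/dx,\delta\gamma,\delta/\gamma)_\infty},
\]
with {\it analytic part} defined for $|\delta|<|\gamma|$ by
\begin{equation}\label{phi}
\begin{split}
\phi_\gamma^{an}(x)&=
\frac{(a\delta\gamma x,a\delta\gamma/x,qA,\delta/\gamma)_\infty}
{(\ta\tb\tc\gamma,bc,qb/d,qc/d)_\infty}\\
&\qquad\times
{}_8W_7\bigl(\ta\tb\tc\gamma/q;ax,a/x,\ta\gamma,\tb\gamma,\tc\gamma;
q,\delta/\gamma\bigr),
\end{split}
\end{equation}
and elsewhere by continuation. We will not assume that the continuation
exists. The first two factors in the numerator cancel the poles of the
${}_8W_7$ in $x$, so \eqref{phi} makes sense for all $x\in\Cx$ if
$\ta\tb\tc\gamma\notin q^{\mathbb{Z}}$.

\begin{lem}\label{generating}
If $\ta\tb\tc\gamma\notin q^{\mathbb{Z}}$ and
$|\delta|<\min(|\gamma|,|\gamma|^{-1})$, then
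\begin{equation}\label{gen}
\phi_\gamma^{an}(x)=
\frac{(qA,\delta\gamma,\delta/\gamma)_\infty}{(bc,qb/d,qc/d)_\infty}
\sum_{k=0}^\infty\frac{(ax,a/x)_k\,\delta^k}{(q,ab,ac,qa/d)_k}\,
p_k(\gamma;\ta,\tb,\tc,0).
\end{equation}
\end{lem}

\begin{proof}
Put $v=\ta\tb\tc\gamma/q=a^2\delta\gamma/q$ and
\[
\omega_j=\frac{1-vq^{2j}}{1-v}\,
\frac{(v,\ta\gamma,\tb\gamma,\tc\gamma)_j}{(q,ab,ac,qa/d)_j}.
\]
Insert \eqref{pzero}, with parameters $\ta,\tb,\tc$, in the sum in
\eqref{gen}, and write $k=j+n$. The result is
\[
\sum_{j,n\geq0}\omega_j\,\frac{(ax,a/x)_{j+n}}{(q)_n(qv)_{2j+n}}\,
(\delta/\gamma)^j(\delta\gamma)^n,
\]
which converges absolutely because the coefficients of
$(\delta/\gamma)^j(\delta\gamma)^n$ are bounded. The sum over $n$ is a
multiple of \eqref{gauss} with parameters $q^jax$, $q^ja/x$ and $q^{2j+1}v$.
Evaluating it leaves
\[
\frac{(a\delta\gamma x,a\delta\gamma/x)_\infty}{(qv,\delta\gamma)_\infty}
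\sum_{j=0}^\infty\omega_j\,
\frac{(ax,a/x)_j}{(a\delta\gamma/x,a\delta\gamma x)_j}\,(\delta/\gamma)^j,
\]
and this last series is the ${}_8W_7$ in \eqref{phi}.
\end{proof}

\section{The expansion formula}

The following proposition, proved in Appendix A, expands the products
$(\delta\gamma,\delta/\gamma)_\infty\,p_k(\gamma;\ta,\tb,\tc,0)$ which occur
in \eqref{gen}. Its parameters need not satisfy \eqref{generic}.

\begin{prop}\label{key}
Let $k\in\mathbb{Z}_+$, $z\in\Cx$, and $a,b,c,d\in\mathbb{C}$ with
$|abcd|<q$. Then
\begin{equation}\label{keyformula}
\begin{split}
(dz,d/z)_\infty\,p_k(z;a,b,c,0)=\sum_{m=k}^\infty\,
&\frac{(-d)^{m-k}q^{\binom{m-k}{2}}(1-abcdq^{2m-1})}
{(q)_{m-k}\,(abcdq^{m+k-1})_\infty}\\
&\times(adq^m,bdq^m,cdq^m)_\infty\,p_m(z;a,b,c,d).
\end{split}
\end{equation}
\end{prop}

With superscripts as in \cite{St}, we write
\begin{align*}
E_m^\tau(x)&=E_m(x;a,b,c,q/d)=
\qhyp{4}{3}{q^{-m},q^mA,ax,a/x}{ab,ac,qa/d}{q},\\
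E_m^{\sigma\tau}(\gamma)&=E_m(\gamma;\ta,\tb,\tc,\delta)=
\qhyp{4}{3}{q^{-m},q^mA,\ta\gamma,\ta/\gamma}{ab,ac,bc}{q}.
\end{align*}
The quotient $(1-Aq^{2m})(A)_m/(1-A)$ below is read as a polynomial in $A$.

\begin{thm}[Stokman's expansion formula]\label{expansion}
Assume \eqref{generic}. The function $\phi_\gamma^{an}(x)$ extends
analytically to $(\gamma,x)\in\Cx\times\Cx$, and on this whole domain
\begin{equation}\label{main}
\phi_\gamma^{an}(x)=\sum_{m=0}^\infty
\frac{(1-Aq^{2m})(A,ab,ac)_m}{(1-A)(q,qb/d,qc/d)_m}
\Bigl(\frac{-1}{ad}\Bigr)^mq^{m(m+1)/2}\,
E_m^\tau(x)\,E_m^{\sigma\tau}(\gamma).
\end{equation}
The series converges absolutely and uniformly on compacta.
\end{thm}

\begin{proof}
The $m$th term of the series equals
\begin{equation}\label{term}
\frac{(1-Aq^{2m})(A)_m}{1-A}\,\Bigl(\frac{-\ta}{d}\Bigr)^mq^{m(m+1)/2}\,
\frac{p_m(x;a,b,c,q/d)\,p_m(\gamma;\ta,\tb,\tc,\delta)}
{(q,ab,ac,bc,qa/d,qb/d,qc/d)_m}.
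\end{equation}
By Corollary \ref{bound} this is $O(K^mq^{m^2/2})$ for some $K$, locally
uniformly in $\gamma$, $x$ and the parameters. So the series converges as
stated, and its sum is analytic in all of these. It is therefore enough to
prove \eqref{main} when $|\delta|<|\gamma|$ and
$\ta\tb\tc\gamma\notin q^{\mathbb{Z}}$.

Keep $\gamma,x,\ta,\tb,\tc$ fixed and let $a$ vary, with $b=\ta\tb/a$,
$c=\ta\tc/a$, $d=qa/\tb\tc$, and hence $\delta=\ta\tb\tc/a^2$. Then $ab$,
$ac$ and $qa/d$ are constant. Both sides of \eqref{main} are analytic in $a$
on the region $|a|^2>|\ta\tb\tc/\gamma|$ with the discrete set where
\eqref{generic} fails removed. This region is connected, so we may assume
that $|a|$ is large. Let $M$ be the constant of Corollary \ref{bound} for
$R=\max(|\ta|,|\tb|,|\tc|,|\gamma|,|\gamma|^{-1})$, and take $|a|$ so large
that $|\delta|M<1$ and $|A|<1$.

Now Lemma \ref{generating} applies, and so does Proposition \ref{key} with
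$(z;a,b,c,d)$ replaced by $(\gamma;\ta,\tb,\tc,\delta)$. Substituting
\eqref{keyformula} in \eqref{gen} and using \eqref{dictionary}, we find
\begin{equation*}
\begin{split}
\phi_\gamma^{an}(x)=\sum_{0\leq k\leq m}\,
&\frac{(1-Aq^{2m})\,\delta^m\,p_m(\gamma;\ta,\tb,\tc,\delta)}
{(bc,qb/d,qc/d)_m}\\
&\times\frac{(qA)_\infty}{(Aq^{m+k})_\infty}\,
\frac{(-1)^{m-k}q^{\binom{m-k}{2}}}{(q)_{m-k}}\,
\frac{(ax,a/x)_k}{(q,ab,ac,qa/d)_k}.
\end{split}
\end{equation*}
The terms are $O\bigl((|\delta|M)^m\bigr)$ uniformly in $k$, so we may sum
over $k$ first. Since
\[
\frac{(qA)_\infty}{(Aq^{m+k})_\infty}=\frac{(A)_m(q^mA)_k}{1-A},\qquad
\frac{(-1)^{m-k}q^{\binom{m-k}{2}}}{(q)_{m-k}}=
\frac{(-1)^mq^{\binom{m}{2}}}{(q)_m}\,(q^{-m})_k\,q^k,
\]
the sum over $k$ is a multiple of the series which defines $E_m^\tau(x)$.
Thus
\[
\phi_\gamma^{an}(x)=\sum_{m=0}^\infty
\frac{(1-Aq^{2m})(A)_m\,(-\delta)^mq^{\binom{m}{2}}}
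{(1-A)(q,bc,qb/d,qc/d)_m}\,
E_m^\tau(x)\,p_m(\gamma;\ta,\tb,\tc,\delta).
\]
This is \eqref{main}, because
$p_m(\gamma;\ta,\tb,\tc,\delta)=\ta^{-m}(ab,ac,bc)_mE_m^{\sigma\tau}(\gamma)$
and $\delta/\ta=q/ad$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.2]{St} the formula is also displayed, for generic
parameters, as
\[
\phi_\gamma^{an}(x)=g_0^{-1}\sum_{m=0}^\infty
h_m\,g_m\,E_m^{\sigma\tau}(\gamma)E_m^\tau(x).
\]
Here $g_m=(q^mbc,q^{-m}d/a)_\infty^{-1}$ is the value of the Gaussian denoted
there by $G^{\tau\sigma\tau}(s_m^\tau)$, and
\[
h_m=\frac{(1-Aq^{2m})(A,ab,ac,qa/d)_m}{(1-A)(q,bc,qb/d,qc/d)_m}\,a^{-2m}
\]
is the inverse quadratic norm $h^{\tau\sigma}(s_m^\tau)$ of $E_m^\tau$. As
\[
\frac{g_m}{g_0}=\frac{(bc)_m}{(qa/d)_m}\Bigl(\frac{-a}{d}\Bigr)^mq^{m(m+1)/2},
\]
this series agrees with \eqref{main} term by term. Integrating it against
$E_m^\tau$ with respect to the normalized Askey-Wilson measure gives
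$g_0^{-1}g_mE_m^{\sigma\tau}(\gamma)$. So the integral evaluation
\cite[Proposition 4.1]{St}, on which the original proof rests, is now a
consequence of the theorem.
\end{rem}

\begin{rem}
Each term \eqref{term} is invariant under $\gamma\mapsto\gamma^{-1}$. By
\eqref{dictionary} and $\ta/d=a/\td$, it is also invariant under the
interchange of $(x;a,b,c,d)$ and $(\gamma;\ta,\tb,\tc,\td)$. Hence the proof
yields the inversion-invariance and the duality of the Askey-Wilson function,
as well as its meromorphic continuation. In \cite{St} these properties are
derived from Bailey's non-terminating transformation.
\end{rem}

\section{Appendix A: Proof of Proposition \ref{key}}

Fix $k,z,a,b,c$, and put
$r_m(d)=(adq^m,bdq^m,cdq^m)_\infty\,p_m(z;a,b,c,d)$. After multiplication by
$(adq^{m+1},bdq^{m+1},cdq^{m+1})_\infty$, relation \eqref{cont} becomes
\begin{equation}\label{contr}
(1-abcdq^{2m})(1-dz)(1-d/z)\,r_m(qd)=r_m(d)-d\,r_{m+1}(d).
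\end{equation}
With $B=abcdq^{2k-1}$, the right hand side of \eqref{keyformula} is
\[
S(d)=\sum_{n=0}^\infty
\frac{(-d)^nq^{\binom{n}{2}}}{(q)_n(Bq^n)_\infty}\,(1-Bq^{2n})\,r_{k+n}(d).
\]
By Corollary \ref{bound}, this series and those below converge absolutely,
and uniformly for $d$ in compacta of $\{|abcd|<q\}$. In particular $S$ is
continuous at $0$, where it takes the value $p_k(z;a,b,c,0)$.

Replacing $d$ by $qd$ changes $B$ into $qB$, and
$1-Bq^{2n+1}=1-abcdq^{2(k+n)}$ is the first factor in \eqref{contr} for
$m=k+n$. Therefore
\begin{align*}
(1-dz)(1-d/z)\,S(qd)
&=\sum_{n=0}^\infty\frac{(-d)^nq^{\binom{n+1}{2}}}{(q)_n(Bq^{n+1})_\infty}\,
\bigl(r_{k+n}(d)-d\,r_{k+n+1}(d)\bigr)\\
&=\sum_{n=0}^\infty\frac{(-d)^nq^{\binom{n}{2}}}{(q)_n(Bq^n)_\infty}\,
\bigl(q^n(1-Bq^n)+1-q^n\bigr)\,r_{k+n}(d)\\
&=S(d).
\end{align*}
Iteration gives $S(d)=(dz,d/z)_N\,S(q^Nd)$ for every $N\in\mathbb{Z}_+$, and
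\eqref{keyformula} follows on letting $N\to\infty$. \qed

\end{document}
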